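\documentclass[twocolumn,floatfix,prl,aps]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Exact negative mass bubbles in de Sitter space-time and a bound on their lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exact, smooth bubbles of perfect fluid that obey the dominant energy condition and whose exterior is Schwarzschild-de Sitter space-time with any prescribed negative mass. They contract to a minimum radius and expand again, and this radius can be brought arbitrarily close to the smallest one that the energy condition permits. The time dependence cannot be removed. From the null energy condition, with no symmetry assumed in the interior, we prove that a negative mass bubble stays inside a sphere of given radius for at most an explicit time. Our solutions attain this bound in two limits. In particular, the regular static bubbles reported in earlier work do not exist.
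\end{abstract}

\maketitle

{\it Introduction-}
The mass in the Schwarzschild metric is a constant of integration, and its sign is decided by the matter that replaces the singularity. If the space-time is asymptotically flat and the matter obeys the dominant energy condition, the mass cannot be negative \cite{pet}. A positive vacuum energy changes the question, because a region can then hold less energy than its surroundings while the energy density is nowhere negative. Outside such a region one expects the Schwarzschild-de Sitter metric
\begin{equation}
\begin{split}
ds^2&=-F\,dt^2+F^{-1}dr^2+r^2d\Omega^2,\\
F(r)&=1-\frac{2M}{r}-\frac{\Lambda r^2}{3},
\end{split}\label{sds}
\end{equation}
with $\Lambda>0$ and $M<0$. The function $F$ decreases monotonically, equals $1$ at
\begin{equation}
r_0=(6|M|/\Lambda)^{1/3},
\end{equation}
and vanishes at the cosmological horizon $r_c>r_0$. By a bubble we mean an interior that replaces the small $r$ part of Eqn.\eqref{sds}, and with it the naked singularity. We set $G=c=1$ and count the vacuum energy as part of $T_{\mu\nu}$, so that $G_{\mu\nu}=8\pi T_{\mu\nu}$.

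Bellet\^ete and Paranjape \cite{bp} proposed static bubbles with anisotropic stresses. Mbarek and Paranjape \cite{mp} reported, from a numerical integration, a static bubble of perfect fluid obeying the dominant energy condition, with no equation of state specified. The paper \cite{jpst} reported static and stable bubbles with a thin wall. Moving thin walls of negative mass, relatives of the bubbles of vacuum decay \cite{cdl}, appear there and in \cite{bg,higgs}, but their curvature is a distribution. The paper \cite{no} reconstructs sources for prescribed negative mass metrics. Aranguren and Vera \cite{av} match static fluids to Eqn.\eqref{sds} with $M<0$, but $r$ decreases away from their fluid, so the naked singularity remains.

In the opposite direction, Penrose, Sorkin and Woolgar \cite{psw} deduced positivity of mass from the focusing of a fastest light ray. Their argument and its descendants \cite{desc} use rays that run to an asymptotically flat or anti-de Sitter infinity, and so require the space-time for all time. Yang, Li and Cai \cite{ylc} obtained positivity from the null energy condition for static, spherical, asymptotically flat metrics. None of these papers treats a bubble in de Sitter space-time, or one that is followed for only a finite time.

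In this letter we establish two results.

{\bf (A)} {\it For all $\Lambda>0$, $M<0$ and $R_1>r_0$ there is a smooth perfect fluid solution, with bounded $\rho\ge|p|$, consisting of a flat core, a fluid wall and the exact exterior \eqref{sds}. It is time symmetric about a slice $\Sigma$ that runs from the centre to the horizon, and on $\Sigma$ the wall lies inside $r=R_1$. Every causal geodesic that meets $\Sigma$ is complete in both directions.}

The radius $r_0$ is optimal, and the fluid has an explicit equation of state.

{\bf (B)} {\it A globally hyperbolic bubble with $M<0$ that obeys the null energy condition, whatever its shape and matter content, stays inside a sphere $r=R<r_c$ for an interval of $t$ no longer than}
\begin{equation}
\begin{split}
t_*(R)&=2R\int_0^{\pi/2}\frac{d\psi}{\sqrt{F+\mu^2\tan^2\psi}}\\
&=\frac{2R}{\sqrt{\mu^2-F}}\,\arsinh\sqrt{\frac{\mu^2}{F}-1},
\end{split}\label{tstar}
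\end{equation}
{\it where $F=F(R)$ and $\mu=1-3M/R$.}

The precise hypotheses are given with the proof. Result (B) excludes every stationary or oscillating bubble. This contradicts the static claims of \cite{bp,mp,jpst}, so we also examine those directly. The existence of regular negative mass fluid bubbles, which was the aim of \cite{mp}, is secured instead by (A).

{\it Equations of motion-}
We build the wall from a continuum of dust shells, across each of which the vacuum energy increases slightly. The splitting of a fluid into dust and an inhomogeneous vacuum is familiar \cite{wands}, and integrating shell by shell follows Ori's treatment of charged dust \cite{ori}.

Label the shells by $x\in[x_1,x_2]$, where $0<x_1<r_0<x_2<R_1$ and the interval is so short that $\Lambda(x_2^3-x_1^3)<3x_1$. For a smooth function $\lambda(x)\ge0$ supported inside $(x_1,x_2)$, define
\begin{equation}
\hat\Lambda(x)=\int_{x_1}^x\lambda(y)\,dy,\quad
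\hat M(x)=-\frac16\int_{x_1}^x\lambda(y)\,y^3dy .
\end{equation}
Since $r_0$ lies inside the interval, we can choose $\lambda$ so that $\hat\Lambda(x_2)=\Lambda$ and $\hat M(x_2)=M$. Then take a constant $b>0$ small enough that
\begin{equation}
b^2\lambda\le9x_1^3,\quad b^2\Lambda\le18x_1^4,\quad x_2^3+b<R_1^3 .\label{small}
\end{equation}
For $r\ge x$ we define three functions of $(x,r)$,
\begin{equation}
\begin{gathered}
f=1-\frac{2\hat M}{r}-\frac{\hat\Lambda r^2}{3},\qquad \Gamma=\frac{r^3-x^3}{b},\\
\Phi=\Gamma^2-f ,
\end{gathered}
\end{equation}
and denote their partial derivatives by subscripts. We have $f\le1$, $f_r\le0$ and
\begin{equation}
f_x=-\frac{\lambda b\,\Gamma}{3r}.\label{fx}
\end{equation}
The shortness of the interval gives $f(x,x)>0$. Thus $\Phi$ is negative at $r=x$, while $\Phi_r>0$ for $r>x$. It therefore has a single, simple zero $\bar r(x)>x$, and $\bar r^3\le x^3+b<R_1^3$.

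Let $r(\tau,x)$ be the maximal solution of
\begin{equation}
\ddot r=\tfrac12\Phi_r,\qquad r(0,x)=\bar r(x),\qquad \dot r(0,x)=0,\label{shell}
\end{equation}
where the dot is $\partial_\tau$. Then $\dot r^2=\Phi$, $\ddot r>0$ and $\Gamma>0$. Since $\dot r\sim r^3/b$, each shell reaches $r=\infty$ at finite $\tau$. Define $W$ and $Y$ by
\begin{equation}
\Gamma Y=\partial_xr-\dot rW,\quad \dot W=-\Gamma_rY,\quad W(0,x)=0 .\label{WY}
\end{equation}
This is a linear equation for $W$ with smooth coefficients, so $W$ and $Y$ are smooth wherever $r$ is defined. The functions $r$ and $Y$ are even in $\tau$, and $W$ is odd. The metric in the wall is
\begin{equation}
ds^2=-(d\tau+W dx)^2+Y^2dx^2+r^2d\Omega^2 .\label{wall}
\end{equation}

We first show that $Y>0$, which means that the shells never cross. The $\tau$ derivative of the first of Eqns.\eqref{WY} gives $\Gamma\dot Y=\partial_x\dot r-\ddot rW$. The $x$ derivative of $\dot r^2=\Phi$ gives $2\dot r\,\partial_x\dot r=\Phi_x+2\ddot r\,\partial_xr$. Together they yield
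\begin{equation}
\dot r\,\dot Y=\ddot r\,(Y-S),\label{Yeq}
\end{equation}
where
\begin{equation}
S=-\frac{\Phi_x}{\Gamma\Phi_r}
=\frac{6x^2/(br)-\lambda b/(3r^2)}{6r(r^3-x^3)/b^2+2|\hat M|/r^3+2\hat\Lambda/3}.
\end{equation}
For $r\ge x$ the numerator is positive and non-increasing in $r$, by the first of Eqns.\eqref{small}. Since $6|\hat M|\le\Lambda x^3$, the $r$ derivative of the denominator is at least $18x^3/b^2-\Lambda/x$, which is non-negative by the second. Hence $0<S\le S_0$ along each shell, where $S_0(x)$ is the value at $\tau=0$.

Eqn.\eqref{Yeq} gives $Y=S_0$ at $\tau=0$. For $\tau>0$ we may use $v=\dot r$ as the variable, and the equation becomes
\begin{equation}
\frac{d}{dv}\left(\frac{Y-S_0}{v}\right)=\frac{S_0-S}{v^2}\ge0 .
\end{equation}
The bracket tends to zero with $v$ because $Y$ is even. Therefore $Y\ge S_0(x)$ at all times, and $Y$ has a positive lower bound throughout the wall.

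We now compute the source. The radial part of Eqn.\eqref{wall} has the orthonormal frame
\begin{equation}
u=\partial_\tau,\qquad e=Y^{-1}(\partial_x-W\partial_\tau).
\end{equation}
By Eqns.\eqref{WY}, $e(r)=\Gamma$, so that $(\nabla r)^2=\Gamma^2-\dot r^2=f$. The acceleration of $u$ is $-\dot W/Y=\Gamma_r$, that is, $\nabla_uu=\Gamma_re$ and $\nabla_ue=\Gamma_ru$. The Hessian of $r$ then has the components
\begin{equation}
\begin{split}
\nabla^2r(u,u)&=\ddot r-\Gamma\Gamma_r=-\tfrac12f_r,\\
\nabla^2r(u,e)&=\dot\Gamma-\Gamma_r\dot r=0,\\
\nabla^2r(e,e)&=\frac{e(f)}{2\Gamma}=\tfrac12f_r-\frac{\lambda b}{6rY}.
\end{split}\label{hess}
\end{equation}
The last line follows by differentiating $(\nabla r)^2=f$ along $e$ and using Eqn.\eqref{fx}. In any spherical metric the radial block of the Einstein tensor is
\begin{equation}
G_{ab}=-\frac2r\nabla_a\nabla_br+g_{ab}\left[\frac2r\Box r+\frac{(\nabla r)^2-1}{r^2}\right],
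\end{equation}
with $\Box$ the two dimensional wave operator. Inserting Eqns.\eqref{hess} gives $G_{ab}=8\pi[(\rho+p)u_au_b+p\,g_{ab}]$, where
\begin{equation}
p=-\frac{\hat\Lambda(x)}{8\pi},\qquad \rho+p=\frac{b\,\lambda(x)}{24\pi r^2Y}.\label{source}
\end{equation}
The tangential pressure $p_t$ is fixed by the Bianchi identity
\begin{equation}
e(p)+(\rho+p)\Gamma_r+\frac{2\Gamma}{r}(p-p_t)=0 .
\end{equation}
The first two terms are $-\lambda/8\pi Y$ and $+\lambda/8\pi Y$. As $\Gamma>0$, we get $p_t=p$, and the source is a perfect fluid.

Eqns.\eqref{source} show that $p\le0$ and $\rho+p\ge0$, so the dominant energy condition $\rho\ge|p|$ holds. The lower bounds on $r$ and $Y$ show that $\rho$ is bounded. The density $n=\rho+p$ obeys $\nabla_\mu(nu^\mu)=0$, and $x$ is carried by the flow like an entropy per particle. The equation of state is
\begin{equation}
\rho(n,x)=n+\frac{\hat\Lambda(x)}{8\pi},\qquad p=n\frac{\partial\rho}{\partial n}-\rho .
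\end{equation}

{\it Global structure-}
The function $\lambda$ vanishes near both edges of the wall. By Birkhoff's theorem, Eqn.\eqref{wall} is flat near $x_1$ and is Schwarzschild-de Sitter with parameters $(M,\Lambda)$ near $x_2$. We can therefore attach a Minkowski core and the exterior \eqref{sds}, continued through its horizons, and both joins are $C^\infty$. Since $e(r)>0$, the core contains the centre and the exterior lies on the side of larger $r$. At $\tau=0$ the outer edge has $F=\Gamma^2>0$, so it is inside the horizon.

The slice $\Sigma$ is $\tau=0$, continued by $t=0$ through the core and through the exterior $r<r_c$. The maximal extension of Eqn.\eqref{sds} has a second static region beyond the horizon. No causal curve through $\Sigma$ enters it, and we discard it together with its boundary, as one does in the flat slicing of de Sitter space-time.

The radial part of the resulting metric, doubled across the centre, is a Lorentzian metric on a plane. Every such metric has a time function \cite{bee}. The space-time is thus strongly causal, and an inextendible causal curve eventually leaves any compact set for good \cite{he}.

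Consider a future inextendible causal geodesic starting on $\Sigma$. If it eventually stays in the core, it is a straight line and is complete. Suppose it does not. Along either edge of the wall, the retarded time of the adjacent vacuum increases at the rate $1/(\Gamma+\dot r)$, and so has a finite limit. Core points with a later retarded time cannot signal to the wall, so the geodesic avoids them. In the rest of the future of its initial point, each region $r\le{\rm const}$ lies in a compact set. Hence $r\to\infty$ along the geodesic.

Let $\sigma$ be its affine parameter, $\xi$ its tangent, $L$ its angular momentum and $\epsilon=-g(\xi,\xi)$. Eqns.\eqref{hess}, which also hold in the two vacuum regions, give
\begin{equation}
\begin{split}
\frac{d^2r}{d\sigma^2}={}&-\frac{f_r}{2}\left(\epsilon+\frac{L^2}{r^2}\right)+\frac{fL^2}{r^3}\\
&-4\pi r(\rho+p)\,g(\xi,e)^2 .
\end{split}
\end{equation}
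For large $r$ the right side is at most a constant times $r$. Thus $r$ grows at most exponentially, and $\sigma$ is unbounded. Time reflection gives past completeness, and (A) is proved. The fluid lines are not geodesics. They reach infinity in finite proper time because their acceleration grows without bound.

The size of these bubbles cannot be improved, even by a non-spherical interior. Liu and Yau \cite{ly} consider a sphere of positive curvature, with inward spacelike mean curvature vector, that bounds a compact spacelike slice obeying the dominant energy condition. They prove that the integral of the norm of this vector is at most the integral of the mean curvature of the isometric sphere in Euclidean space. For a sphere $r=R<r_c$ in Eqn.\eqref{sds} this says $2\sqrt F/R\le2/R$. Hence $R\ge r_0$, or equivalently $M\ge-\Lambda R^3/6$.

{\it The lifetime of a bubble-}
Let $\mathcal T$ be the tube $r=R$, $t_1\le t\le t_2$, with $F(R)>0$ and $M<0$. Let $\mathcal D$ be a smooth, time oriented region whose boundary consists of $\mathcal T$ and of past and future spacelike hypersurfaces spanning the two end spheres. Near $\mathcal T$ the metric is Eqn.\eqref{sds} with $r\le R$. We assume that $\mathcal D$ carries a function with timelike gradient, and that its causal curves with both ends on $\mathcal T$ lie in a fixed compact set. Both assumptions hold if $\mathcal D$ is a closed region of a globally hyperbolic space-time \cite{bs}. The interior may have any topology and may contain black holes.

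Result (B) is the statement that $t_2-t_1\le t_*(R)$ whenever ${\rm Ric}(\xi,\xi)\ge0$ for all null $\xi$ in $\mathcal D$. We borrow from \cite{psw} the idea of studying a fastest curve. In place of null infinity we use a tilted cut of the finite tube, chosen so that light converges as it leaves one half and diverges as it arrives at the other.

Choose units with $R=1$, and put $a=\sqrt{F(1)}$ and $\eta=a[t-(t_1+t_2)/2]$. With $\psi$ the latitude, the metric of the tube is $-d\eta^2+d\psi^2+\cos^2\!\psi\,d\phi^2$. Let $e_0,e_1,e_2$ be the corresponding orthonormal frame and $e_3$ the outward unit normal. Since $F-F'/2=\mu$ at $r=1$, the extrinsic curvature $K(X,X)=g(\nabla_Xe_3,X)$ is diagonal with
\begin{equation}
K_{00}=\mu/a-a,\qquad K_{11}=K_{22}=a .
\end{equation}
Negative mass means $\mu>1$. Fix $\kappa$ with $1<\kappa<\mu$, and define
\begin{equation}
\begin{gathered}
s=\frac{a}{\sqrt{a^2+\kappa^2\tan^2\psi}},\qquad c=\frac\kappa a\,s\tan\psi,\\
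h(\psi)=\int_0^\psi s\,d\psi,\qquad \chi=\eta-h(\psi).
\end{gathered}
\end{equation}
Here $s^2+c^2=1$. The function $h$ is a smooth function of $\sin\psi$, so $\chi$ is smooth on the whole tube.

Away from the equator, the level surfaces of $\chi$ are spacelike, with orthonormal tangents $(e_1+se_0)/c$ and $e_2$. They have the future null normal
\begin{equation}
k=e_0+se_1+ce_3,
\end{equation}
which points inward in the south and outward in the north. Their expansion along $k$ is
\begin{equation}
\begin{split}
\theta&=\frac{1}{c^2}\frac{ds}{d\psi}-s\tan\psi+c\left(2a+\frac{\mu s^2}{ac^2}\right)\\
&=s\left[\left(\frac\mu\kappa-1\right)\cot\psi+2(\kappa-1)\tan\psi\right],
\end{split}\label{theta}
\end{equation}
where we used $c^{-2}ds/d\psi=-s(\cot\psi+\tan\psi)$. Thus $\theta<0$ in the south and $\theta>0$ in the north. This includes the poles, where $s\tan\psi=\pm a/\kappa$.

Suppose, for a contradiction, that $a(t_2-t_1)>2h(\pi/2)$. The surface $\chi=0$ then lies strictly between the ends of the tube. Let $C_-$ be its closed southern half. Among all future directed causal curves in $\mathcal D$ from a point $P\in C_-$ to a point $Q\in\mathcal T$ with $\psi(Q)\ge0$, we minimize $\chi(Q)$. Parametrized by the time function, these curves are uniformly Lipschitz in a compact set, and a limit of causal curves is causal. So the minimum $\delta$ is attained by some curve $\gamma$.

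We claim that $\delta<0$. The two points of $\chi=0$ at latitudes $\mp\varepsilon$ on one meridian are separated by
\begin{equation}
\Delta\eta=2h(\varepsilon)=2\varepsilon-\frac{\kappa^2\varepsilon^3}{3a^2}+o(\varepsilon^3).
\end{equation}
Near the tube, the time $\eta$ taken by light is the length in the optical metric $a^2(dr^2/F^2+r^2d\Omega^2/F)$. In this metric the arc of meridian has length $2\varepsilon$ and geodesic curvature $\mu/a$. Its chord passes inside the tube and has length
\begin{equation}
2\varepsilon-\frac{\mu^2\varepsilon^3}{3a^2}+o(\varepsilon^3).
\end{equation}
Since $\mu>\kappa$, light sent along the chord from the southern point arrives with $\chi<0$, as claimed.

It follows that $P\ne Q$ and $\eta(Q)<h(\pi/2)$. A future directed causal curve can only begin on the past boundary of $\mathcal D$, and can only end on the future boundary, so $\gamma$ meets neither. Let $C_+$ be the part of $\{\chi=\delta,\ \psi\ge0\}$ near $Q$.

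To vary $\gamma$ freely, we add a thin collar $r>1$ with the metric \eqref{sds}. This does not change the minimum. Indeed $F/r^2$ decreases with $r$, so a causal curve in the collar stays causal when it is pushed onto $\mathcal T$ at fixed $t$ and angles. No timelike curve can then join $C_-$ to $C_+$, since its end point could be moved to smaller $\eta$. In particular $\gamma$ is an unbroken null geodesic \cite{he}. A null geodesic tangent to $\mathcal T$ has $d^2r/d\sigma^2=\mu L^2>0$ there, and lies outside $\mathcal D$ on both sides. Hence $\gamma$ is transverse to $\mathcal T$ at $P$ and $Q$.

Parametrize $\gamma$ affinely on $[0,1]$, with tangent $\xi$, and let a prime denote the derivative along it. Consider a family of curves $\gamma_\varepsilon$ with variation field $X$ and acceleration $Z=\nabla_\varepsilon\partial_\varepsilon\gamma_\varepsilon$. At $\varepsilon=0$ the function $E=g(\gamma_\varepsilon',\gamma_\varepsilon')/2$ obeys
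\begin{align}
\partial_\varepsilon E&=g(X,\xi)',\label{v1}\\
\partial_\varepsilon^2E&=g(X',X')-g({\rm Riem}(X,\xi)\xi,X)\nonumber\\
&\quad+g(Z,\xi)'.\label{v2}
\end{align}
Between the end points, $g(X,\xi)$ and $g(Z,\xi)$ can be chosen freely, so either right side can be made constant without changing its integral. We therefore obtain timelike curves if the integral of Eqn.\eqref{v1} is negative. We also obtain them if $g(X,\xi)\equiv0$ and the integral of Eqn.\eqref{v2} is negative.

If $P$ were on the equator, we could slide it south along $C_-$, with $X(0)=-(e_0+e_1)$ and $X(1)=0$. The integral of Eqn.\eqref{v1} would be $g(e_0+e_1,\xi)$. This is negative, as the two future null vectors are not parallel. Sliding $Q$ north along $C_+$ shows in the same way that $Q$ is not on the equator. Both end points can thus move in either direction, and Eqn.\eqref{v1} forces $\gamma$ to be orthogonal to $C_-$ and $C_+$. Since $\gamma$ enters at $P$ and leaves at $Q$, we have $\xi=\alpha k$ at $P$ and $\xi=\beta k$ at $Q$, with $\alpha,\beta>0$.

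Now parallel transport an orthonormal basis of $C_-$ from $P$ along $\gamma$. Add multiples of $\xi$, vanishing at $P$, so that the resulting fields $X_1,X_2$ are tangent to $C_+$ at $Q$. They remain orthonormal, and $g(X_i,\xi)=g(X_i',X_i')=0$. When the ends move within $C_-$ and $C_+$, the sum $\sum_ig(Z_i,\xi)$ equals $-\alpha\theta(P)$ at $P$ and $-\beta\theta(Q)$ at $Q$. The two integrals of Eqn.\eqref{v2} therefore add up to
\begin{equation}
\alpha\,\theta(P)-\beta\,\theta(Q)-\int_0^1{\rm Ric}(\xi,\xi)\,d\sigma .
\end{equation}
This is negative, by Eqn.\eqref{theta} and the null energy condition. One of the two variations then gives a timelike curve from $C_-$ to $C_+$, which is the contradiction. Hence $a(t_2-t_1)\le2h(\pi/2)$. Letting $\kappa\to\mu$ and restoring $R$ gives the integral in Eqn.\eqref{tstar}, which is evaluated by using $\sin\psi$ as the variable. This proves (B).

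The proof used the energy condition only in integrated form, along a single ray. It did not use the sign of $\Lambda$, so the integral form of the bound also holds for $\Lambda\le0$.

To interpret the bound, let $\ell=\sqrt{3/\Lambda}$ and $R<\ell$. Both $F$ and $\mu$ increase with $|M|$, so $t_*$ is less than its value at $M=0$:
\begin{equation}
t_*(R)<2\ell\artanh(R/\ell).
\end{equation}
The right side is the time that light takes to cross the sphere in empty de Sitter space-time.

The solutions (A) show that the bound is asymptotically exact. Their spheres with $r\le R$ are untrapped, so the inside of the tube can be closed off by spherical spacelike slices to give a compact region $\mathcal D$. Their outer edge is timelike and comes arbitrarily close to $r_0$. For $r_0<R<r_c$, the supremum $t_{\rm sup}$ of all possible lifetimes thus satisfies
\begin{equation}
2\int_{r_0}^R\frac{dr}{F}\le t_{\rm sup}\le t_*(R).\label{sharp}
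\end{equation}
As $M\to0^-$ at fixed $R<\ell$, both sides tend to $2\ell\artanh(R/\ell)$. As $R\to r_c$ at fixed $M$, both are asymptotic to $(r_c/\mu)\ln[1/F(R)]$. In either limit their ratio tends to one.

{\it Static configurations-}
Result (B) rules out smooth static bubbles with an exact exterior. The configuration of \cite{mp} approaches Eqn.\eqref{sds} only asymptotically, and that of \cite{jpst} has a thin wall, so we add a direct argument that covers both. It is the argument of \cite{ylc}, with the observation that the vacuum energy drops out of it.

Write the metric as $-N^2dt^2+dz^2+r^2d\Omega^2$, with a regular centre at $z=0$ and $N>0$, and let a prime now denote $d/dz$. With radial and tangential pressures $p_r$ and $p_t$, the Einstein equations give
\begin{align}
(r'/N)'&=-4\pi r(\rho+p_r)/N,\label{s1}\\
(r^2N'-Nrr')'&=8\pi Nr^2(\rho+p_t)-N .\label{s2}
\end{align}
These hold as distributions across a thin wall. We also have $4\pi r^3p_r=r^2r'N'/N-m$, where $m=r(1-r'^2)/2$.

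Pick a sphere $z=z_0$ on which $r'>0$, and scale $t$ so that $N=r'$ there. The null energy condition and Eqn.\eqref{s1} give $r'\ge N$ inside it. Integrating Eqn.\eqref{s2}, we find on this sphere
\begin{equation}
\begin{split}
&3m+4\pi r^3p_r\\
&\quad=\int_0^{z_0}\!\left[r'-N+8\pi Nr^2(\rho+p_t)\right]dz\ge0 .
\end{split}\label{static}
\end{equation}
In the exterior \eqref{sds} the left side is $3M$, so $M\ge0$. In particular, the singular core used in \cite{bp} cannot be smoothed while keeping the energy condition.

For the fluid of \cite{mp} we have $4\pi r^2\rho=dm/dr$. Wherever $m=M+\Lambda r^3/6$ inside the horizon, Eqn.\eqref{static} gives
\begin{equation}
\rho+p\ge\frac{3|M|}{4\pi r^3},
\end{equation}
so the pressure cannot settle to its vacuum value $-\rho$. Nor can the mass become negative beyond a regular horizon. There $r$ is timelike, and for the diagonal stress tensor of \cite{mp} the null energy condition reads $\rho+p\le0$. Together with the condition $\rho\ge|p|$ imposed in that paper, this leaves only vacuum. Its mass is non-negative, by Eqn.\eqref{static} at the horizon. The numerical configuration therefore cannot have all the properties ascribed to it.

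The static walls of \cite{jpst} were found from the square of the junction condition $\sqrt{F_{\rm in}}-\sqrt F=4\pi r\rho_s$, where $\rho_s$ is the surface density. In units with $\Lambda=3$, the stable example given there has $F_{\rm in}=1-0.994\,r^2$ and $M=-0.015$. Then $F_{\rm in}-F=0.006\,r^2-0.03/r$, which is negative wherever $F_{\rm in}\ge0$. The unsquared condition thus fails for $\rho_s>0$. The root that was found has $r$ decreasing away from the wall on the Schwarzschild-de Sitter side. It retains the naked singularity, as do the negative mass solutions of \cite{av}, and neither is in conflict with Eqn.\eqref{static}.

{\it Conclusions-}
Every negative mass Schwarzschild-de Sitter geometry is the exterior of an exact, smooth perfect fluid bubble that obeys the dominant energy condition, and the bubble can be made as small as that condition allows. However, no bubble that obeys even the null energy condition can keep its size. If it is inside a sphere $r=R<r_c$ at some moment, it must reach that sphere within the time $t_*(R)$. An isolated bubble therefore cannot serve as a long lived negative mass particle of the kind needed for the gravitational plasma suggested in \cite{bp,mp}.

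Our fluid has zero adiabatic sound speed, and we have not studied its stability. Result (B) assumes that the metric is exactly Eqn.\eqref{sds} near the tube. It remains to extend it to rotating or radiating exteriors, and to close the gap in Eqn.\eqref{sharp} away from the two limits.

\end{document}
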